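# A short proof of superrigidity for maximal cocycles of complex hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Sarti–Savini superrigidity theorem for maximal Zariski dense measurable cocycles from a lattice of PU(p,1), p ≥ 2, to SU(m,n). The main step does not involve the target: an invariant random cocycle of norm at most one on the sphere, whose mean is the Cartan cocycle, is almost surely the Cartan cocycle. This replaces both the theory of boundary maps for Zariski dense cocycles and Pozzetti's rationality theorem. The argument is the same for all m ≤ n, including the tube type case m = n.

## 1. Introduction

Throughout, $p\ge2$, $1\le m\le n$, $G=\mathrm{PU}(p,1)=\mathrm{PU}(1,p)$ and $H=\mathrm{SU}(m,n)$. We write $[h]$ for the image of $h\in H$ in $\mathrm{PU}(m,n)$. Definitions are recalled in §2.

**Theorem 1.** *Let $\Gamma<G$ be a lattice and let $X$ be an ergodic standard Borel probability $\Gamma$-space. Let $\sigma:\Gamma\times X\to H$ be a maximal Zariski dense measurable cocycle. Then there are a Lie group isomorphism $\rho:G\to \mathrm{PU}(m,n)$ and a measurable map $F:X\to H$ such that*
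$$[F(\gamma x)^{-1}\sigma(\gamma,x)F(x)]=\rho(\gamma)$$
*for all $\gamma\in\Gamma$ and almost all $x$. In particular $(m,n)=(1,p)$.*

This is the main theorem of Sarti and Savini [SS1, Theorem 2], together with their non-existence result [SS1, Proposition 3]. We allow $\Gamma$ to have torsion and $X$ to be a point.

The statement includes one necessary correction. In [SS1], $\rho$ is asserted to take values in $\mathrm{SU}(m,n)$ itself. Read literally this is false, because of the finite centre of $\mathrm{SU}(m,n)$; see §5. The conclusion must be read modulo the centre, as it is above and in [P, Theorem 1.1].

### Previous work

For representations into rank one targets, rigidity is due to Corlette [Co] for uniform lattices, and to Burger–Iozzi [BI2] and Koziarz–Maubon [KM1] in general. Pozzetti [P] treated Zariski dense representations with $m\ne n$. For uniform lattices, Koziarz–Maubon [KM2] and Chaput–Maubon [CM] classified all maximal representations using Higgs bundles. Moraschini and Savini [MS] treated cocycles with $m=1$.

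The only proof of Theorem 1 that we know is that of [SS1]. It has four stages.

1. Construct a boundary map by Bader–Furman theory, and show that its slices are Zariski dense.
2. Apply Pozzetti's theorem [P, Theorem 1.6] that Zariski dense chain-preserving maps are rational. Its proof occupies three sections of [P].
3. Reduce $\sigma$ to a representation, by studying the orbits of $G\times H$ on a space of rational maps.
4. Apply Pozzetti's superrigidity theorem [P, Theorem 1.1].

Both quoted theorems of [P] assume $m\neq n$, so they do not cover the tube type case.

### What is new

Let $S=S^{2p-1}$ be the boundary of complex hyperbolic space, and let $c$ be the Cartan cocycle, normalized by $\|c\|_\infty=1$. Let $\mathcal K$ be the set of real alternating cocycles $b\in L^\infty(S^3)$ with $\|b\|_\infty\le1$. In the weak-\* topology, $\mathcal K$ is compact, convex and metrizable, and $G$ acts on it continuously.

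**Theorem 2.** *The only $G$-invariant probability measure on $\mathcal K$ with barycentre $c$ is the Dirac mass at $c$.*

We prove this in §3 by taking two derivatives at a point where $|c|=1$ and applying Mautner's contraction argument.

Theorem 1 follows in §4. Amenability gives a measure-valued boundary map, and Theorem 2 shows that it pulls the Bergmann cocycle back to exactly $mc$. An elementary matrix inequality then shows that the measures are Dirac masses. Linear algebra finishes the proof.

None of the four stages above is used, nor is any result of [SS1] or [P]. Besides the basic properties of the Bergmann cocycle, we need only the four textbook facts listed in §2. We know of no earlier argument that covers all the cases $m=n$ for non-uniform lattices, even for representations.

Two ideas are borrowed. That maximality is detected on chains goes back to Burger and Iozzi [BI2]. Our last step is a linearized form of their use of the Hermitian triple product [BI1], which was adapted to cocycles in [SS2].

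## 2. Definitions and standard facts

The action of $\Gamma$ on $X$ preserves the probability measure $dx$. A measurable cocycle satisfies $\sigma(\gamma\gamma',x)=\sigma(\gamma,\gamma'x)\sigma(\gamma',x)$ almost everywhere. The cocycles $F(\gamma x)^{-1}\sigma(\gamma,x)F(x)$ are *cohomologous* to $\sigma$. We call $\sigma$ *Zariski dense* if its algebraic hull [Z, §9.2] is $H$, that is, if no cohomologous cocycle takes values in a proper real algebraic subgroup.

**The Bergmann cocycle.** The Shilov boundary of $H$ is
$$\Sigma=\{Z\in M_{n\times m}(\mathbb C): Z^*Z=I\}.$$
Here $Z$ stands for the span of the columns of $\binom IZ$, which is isotropic for the form $\mathrm{diag}(I_m,-I_n)$. For $Z,W\in\Sigma$, the eigenvalues $\lambda_1,\dots,\lambda_m$ of $W^*Z$ lie in the closed unit disc. With $\arg\in(-\frac\pi2,\frac\pi2)$ and $\arg0=0$, put
$$a(Z,W)=\sum_{j=1}^m\arg(1-\lambda_j),$$
$$\beta(Z_0,Z_1,Z_2)=\frac2\pi\big(a(Z_0,Z_1)+a(Z_1,Z_2)+a(Z_2,Z_0)\big).$$
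This is the Bergmann cocycle, the radial limit of the normalized Kähler area of geodesic triangles. Since $a$ is antisymmetric, $\beta$ is an alternating Borel cocycle on all of $\Sigma^3$. It is $H$-invariant and satisfies $|\beta|\le m$ [Cl]. We extend $a$ and $\beta$ to probability measures by integrating in each variable.

For $(m,n)=(1,p)$ we have $\Sigma=S$. The function $a$ becomes $a_0(\xi,\eta)=\arg(1-\eta^*\xi)$, and $\beta$ becomes $c$. The cocycle $c$ is smooth on the manifold $S^{(3)}$ of distinct triples and takes every value in $[-1,1]$. It equals $\pm1$ on distinct triples lying on a *chain*, a circle cut out on $S$ by a complex affine line [G, §7.1].

**Maximality.** Let $\nu$ be the probability measure on $\Sigma$ invariant under $\mathrm S(\mathrm U(m)\times \mathrm U(n))$. The bounded Kähler class $\kappa\in H^2_{cb}(H;\mathbb R)$ is represented by $\beta(h_0\nu,h_1\nu,h_2\nu)$. Its pullback $\sigma^*\kappa\in H^2_b(\Gamma;\mathbb R)$ is represented by
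$$\int_X\beta\big(\mu_x(\gamma_0),\mu_x(\gamma_1),\mu_x(\gamma_2)\big)\,dx,\qquad \mu_x(\gamma):=\sigma(\gamma^{-1},x)^{-1}\nu. \tag{1}$$
The transfer of $\sigma^*\kappa$ to $H^2_{cb}(G;\mathbb R)=\mathbb R[c]$ is $t_b(\sigma)[c]$, where $t_b(\sigma)$ is the Toledo invariant. The cocycle is *maximal* if $t_b(\sigma)=m$.

We use the following general facts.

**(A) Amenability** [Z, §4.3]. The actions of $\Gamma$ on $S$ and on $S\times X$ are amenable. Hence, for any cocycle $\sigma$, there is a measurable map $(\xi,x)\mapsto\mu_x(\xi)\in\mathrm{Prob}(\Sigma)$ with $\mu_{\gamma x}(\gamma\xi)=\sigma(\gamma,x)\mu_x(\xi)$ almost everywhere.

**(B) Bounded cohomology** (Burger–Monod; see [M, Chapters 7 and 8]). For an amenable $\Gamma$-space $B$, the complex $L^\infty(B^{\bullet+1})^\Gamma$ computes $H_b^\bullet(\Gamma;\mathbb R)$. Equivariant chain maps between such resolutions that preserve constants induce the identity in cohomology. The same holds for $G$, and for $B=S$ the transfer is $b\mapsto\int_{G/\Gamma}gb\,dg$.

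Since $G$ is transitive on distinct pairs in $S$, the complex $L^\infty(S^{\bullet+1})^G$ has no nonzero alternating coboundaries in degree two. So an alternating $G$-invariant cocycle in $L^\infty(S^3)$ is determined by its class, and is a multiple of $c$.

**(C) Cocycle reduction** [Z, §3.1 and Lemma 5.2.11]. Let $\alpha:\Gamma\times X\to J$ be a cocycle into a real algebraic group that acts algebraically on a real variety. Let $x\mapsto E_x$ be a measurable map to this variety with $E_{\gamma x}=\alpha(\gamma,x)E_x$. If $X$ is ergodic, then $E_x=j(x)E$ almost everywhere, for a fixed point $E$ of the variety and a measurable $j:X\to J$.

**(D) Borel density** [Z, Theorem 3.2.5]. If $G_0<G$ is closed and $G/G_0$ carries a $G$-invariant probability measure, then $G_0$ is Zariski dense. A $\Gamma$-invariant probability measure suffices, since it can be averaged over $G/\Gamma$.

## 3. Proof of Theorem 2

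### 3.1. Notation

Write the Hermitian form defining $G$, up to sign, as $2\,\mathrm{Re}(z_1\bar z_3)+|z_2|^2$ on $\mathbb C\oplus\mathbb C^{p-1}\oplus\mathbb C$. Let $\infty,o\in S$ be the first and last coordinate lines. The block diagonals grade the Lie algebra as $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Here $\mathfrak g_2=i\mathbb RE_{13}$, $\mathfrak g_{-2}=i\mathbb RE_{31}$, and $\mathfrak g_1$ consists of the matrices
$$U(z)=\begin{pmatrix}0&-z^*&0\\0&0&z\\0&0&0\end{pmatrix},\qquad z\in\mathbb C^{p-1}.$$
Matrix multiplication gives
$$[\mathfrak g_1,\mathfrak g_{-2}]=\mathfrak g_{-1},\qquad (\operatorname{ad}U(z))^3(iE_{31})=-3|z|^2\,U(iz). \tag{2}$$

The Heisenberg group $N=\exp(\mathfrak g_1+\mathfrak g_2)$ fixes $\infty$ and is simply transitive on $S\setminus\{\infty\}$. The orbits of its centre $\exp\mathfrak g_2$ on this set are the chains through $\infty$, with $\infty$ removed.

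Let $L$ be the subgroup generated by $\exp\mathfrak g_2$ and $\exp\mathfrak g_{-2}$. It contains the one-parameter group $A=\exp[\mathfrak g_2,\mathfrak g_{-2}]$, which acts on $\mathfrak g_1$ by all positive scalars.

Let $\mathcal A\subset C(\mathcal K)$ be the space of smooth vectors for the action $(gu)(b)=u(g^{-1}b)$. It is a dense $G$-stable subalgebra, and $\mathfrak g$ acts on it by derivations.

### 3.2. An invariance lemma

**Lemma 3.** *Let $U\mapsto\Lambda_U$ be a linear map from $\mathfrak g_1$ to the $L$-invariant finite signed measures on $\mathcal K$. Suppose that*
$$\Lambda_U(Vu)=\Lambda_V(Uu)\qquad(U,V\in\mathfrak g_1,\ u\in\mathcal A). \tag{3}$$
*Then every $\Lambda_U$ is $G$-invariant.*

*Proof.* Let $\lambda=\sum_i|\Lambda_{U_i}|$, where $(U_i)$ is a basis of $\mathfrak g_1$. The densities $d\Lambda_U/d\lambda$ define a bounded measurable map $\ell:\mathcal K\to\mathfrak g_1^*\setminus\{0\}$. Disintegrating $\lambda$ over $\ell$, with $\bar\lambda=\ell_*\lambda$, gives
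$$\lambda=\int\lambda_\theta\,d\bar\lambda(\theta),\qquad \Lambda_U=\int\theta(U)\lambda_\theta\,d\bar\lambda(\theta).$$
Every element of $L$ preserves $\lambda$, and preserves $\ell$ almost everywhere. By uniqueness of disintegration, almost every $\lambda_\theta$ is invariant under a countable dense subgroup of $L$, hence under $L$. It suffices to show that almost every $\lambda_\theta$ is $G$-invariant.

Let $w$ be a bounded Borel function of $\ell$, and choose $w_k\in\mathcal A$ with $w_k\to w$ in $L^1(\lambda)$. Translating $w_k$ by an element of $A$ does not change $\|w_k-w\|_{L^1(\lambda)}$. It multiplies all the norms $\|Vw_k\|_\infty$, $V\in\mathfrak g_1$, by a positive factor of our choice. So we may assume that $\|Vw_k\|_\infty\to0$ for all $V\in\mathfrak g_1$.

Apply (3) to $w_ku$ and let $k\to\infty$. By the Leibniz rule, $\Lambda_U(w\,Vu)=\Lambda_V(w\,Uu)$. Since $w$ is an arbitrary bounded function of $\ell$, we get
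$$\lambda_\theta\big(\theta(U)\,Vu-\theta(V)\,Uu\big)=0$$
for almost every $\theta$. One null set serves for all $U,V,u$, because $\mathcal A$ is separable for the norm $\|u\|_\infty+\sum_i\|U_iu\|_\infty$.

Take $\theta(U)=1$ and $V\in\ker\theta$. Then $\lambda_\theta(Vu)=0$ for all $u\in\mathcal A$, so $\lambda_\theta$ is invariant under $\exp(\mathbb RV)$.

Thus the Lie algebra of the stabilizer of $\lambda_\theta$ contains $\mathfrak g_{\pm2}$ and the real hyperplane $\ker\theta$ of $\mathfrak g_1\cong\mathbb C^{p-1}$. This hyperplane has odd dimension, so it is not stable under multiplication by $i$. By (2), the Lie algebra therefore contains $\mathfrak g_1$, and then $\mathfrak g_{-1}$. These subspaces generate $\mathfrak g$. ∎

### 3.3. The proof

Let $\mathbb P$ be a $G$-invariant probability measure on $\mathcal K$ with barycentre $c$. For $u\in\mathcal A$, define an alternating cocycle in $L^\infty(S^3)$ by the weak-\* integral
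$$e_u=\int_{\mathcal K}u(b)\,(b-c)\,d\mathbb P(b).$$
The map $u\mapsto e_u$ is linear and $G$-equivariant. We will show that $e_u=0$ for all $u$. Since $\mathcal A$ is dense in $C(\mathcal K)$, this gives $b=c$ almost surely.

Put $\bar u=\int u\,d\mathbb P$. For either sign $\epsilon=\pm1$ we have $e_u=\int(u-\bar u)(b-\epsilon)\,d\mathbb P$ and $|b-\epsilon|=1-\epsilon b$. Hence $|e_u|\le2\|u\|_\infty(1-\epsilon c)$ for both signs, that is,
$$|e_u|\le2\|u\|_\infty\,(1-|c|). \tag{4}$$

**Step 1. Smoothness.** Let $d\zeta$ be the round probability measure on $S$, and put $f_u(\xi,\eta)=\int_Se_u(\xi,\eta,\zeta)\,d\zeta$. This function is antisymmetric, and the cocycle identity gives
$$e_u(\xi,\eta,\zeta)=f_u(\xi,\eta)+f_u(\eta,\zeta)-f_u(\xi,\zeta). \tag{5}$$
For $g\in G$ we have
$$gf_u=\int_S e_{gu}(\cdot,\cdot,\zeta)\,J_g(\zeta)\,d\zeta,$$
where the Jacobian $J_g(\zeta)$ of $g^{-1}$ is smooth in $(g,\zeta)$. So $g\mapsto gf_u$ is a smooth map to the Banach space $L^\infty(S^2)$. In particular, all iterated distributional derivatives of $f_u$ along $\mathfrak g$ are bounded functions.

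Since $G$ is transitive on distinct pairs, Sobolev's lemma shows that $f_u$ has a smooth representative off the diagonal. By (5), $e_u$ has a smooth representative on $S^{(3)}$. We use these representatives from now on. By continuity, (4), (5) and equivariance hold at every point of $S^{(3)}$.

Consider the mixed second derivative
$$Q_u(\xi,\eta)=\partial_\xi\partial_\eta f_u(\xi,\eta)\in T^*_\xi S\otimes T_\eta^*S .$$
By (5) it equals $\partial_\xi\partial_\eta e_u(\xi,\eta,\zeta)$ for any third point $\zeta$. Hence $u\mapsto Q_u$ is $G$-equivariant.

**Step 2. Derivatives along chains.** Near a distinct triple on a chain, $1-|c|$ is smooth and nonnegative, and it vanishes at that triple. By (4), at such a triple
$$e_u=0,\qquad de_u=0,\qquad \|\mathrm{Hess}\,e_u\|\le C\|u\|_\infty, \tag{6}$$
with $C$ independent of $u$. In particular $\|Q_u(\infty,o)\|\le C\|u\|_\infty$.

Let $v\in T_\infty S$, and write $\partial_v$ for differentiation in the first variable. By (5),
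$$\partial_ve_u(\infty,\eta,\zeta)=\partial_vf_u(\infty,\eta)-\partial_vf_u(\infty,\zeta). \tag{7}$$
By (6), this vanishes when $\eta$ and $\zeta$ lie on a chain through $\infty$. Therefore
$$\Phi_u(U):=\partial_vf_u\big(\infty,\exp(U+T)o\big)\qquad(U\in\mathfrak g_1,\ T\in\mathfrak g_2)$$
does not depend on $T$. It is a smooth function on the vector space $\mathfrak g_1$.

Identify $T_oS$ with $\mathfrak g_1\oplus\mathfrak g_2$, and $T_\infty S$ with $\mathfrak g_{-1}\oplus\mathfrak g_{-2}$. We have just shown that $Q_u(\infty,o)$ vanishes when its second argument lies in $\mathfrak g_2$. Exchanging the roles of $o$ and $\infty$, it also vanishes when its first argument lies in $\mathfrak g_{-2}$. So $Q_u(\infty,o)$ is determined by its restriction to $\mathfrak g_{-1}\times\mathfrak g_1$.

**Step 3. Applying the lemma.** Fix $v\in\mathfrak g_{-1}$. For $U\in\mathfrak g_1$ put
$$\Lambda_U(u)=Q_u(\infty,o)(v,U)=\partial_U\Phi_u(0).$$
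By Step 2, $\Lambda_U$ is bounded for the supremum norm. So it extends to a finite signed measure on $\mathcal K$.

The group $N$ fixes the tangent vector $v$. Indeed, for $g\in N$ the difference $\mathrm{Ad}(g)v-v$ lies in $\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$, the Lie algebra of the stabilizer of $\infty$.

Let $g=\exp(V+T)$ with $V\in\mathfrak g_1$ and $T\in\mathfrak g_2$. By (7) and the equivariance of $e_u$, the function $U\mapsto\Phi_{gu}(U)-\Phi_u(U-V)$ is constant. Thus
$$\Lambda_U\big(\exp(V+T)u\big)=\partial_U\Phi_u(-V). \tag{8}$$

Taking $V=0$ shows that $\Lambda_U$ is invariant under $\exp\mathfrak g_2$. We also have $\Lambda_U(u)=-Q_u(o,\infty)(U,v)$. So the same argument, with $o$ and $\infty$ exchanged, gives invariance under $\exp\mathfrak g_{-2}$. Hence $\Lambda_U$ is $L$-invariant.

Differentiating (8) in $V$ gives
$$\Lambda_U(Vu)=-\partial_V\partial_U\Phi_u(0),$$
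which is symmetric in $U$ and $V$. By Lemma 3, every $\Lambda_U$ is $G$-invariant. Since $v\in\mathfrak g_{-1}$ was arbitrary, Step 2 yields
$$Q_{gu}(\infty,o)=Q_u(\infty,o)\qquad(g\in G,\ u\in\mathcal A). \tag{9}$$

**Step 4. Conclusion.** Fix $g$ and $u$, and let $w=gu-u$. By (9), $Q_{g'w}(\infty,o)=0$ for every $g'\in G$. By equivariance and transitivity on distinct pairs, $Q_w$ vanishes identically.

So $\partial_\xi f_w(\xi,\eta)$ is independent of $\eta$ in the connected set $S\setminus\{\xi\}$. By (5), $\partial_\xi e_w=0$. Since $e_w$ is alternating, all its first derivatives vanish. It is therefore constant on the connected manifold $S^{(3)}$, and so it is zero.

Thus $ge_u=e_u$ for all $g\in G$. By (B), $e_u$ is a multiple of $c$. It vanishes on chains by (6), so $e_u=0$. ∎

## 4. Proof of Theorem 1

Choose $\mu_x(\xi)$ as in (A), and put
$$b_x(\xi_0,\xi_1,\xi_2)=\frac1m\,\beta\big(\mu_x(\xi_0),\mu_x(\xi_1),\mu_x(\xi_2)\big).$$
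Then $x\mapsto b_x$ is a measurable map $X\to\mathcal K$, and $b_{\gamma x}=\gamma b_x$.

### Step 1. For almost every $x$, $b_x=c$

The measures $\mu_x(\gamma)$ in (1) obey the same equivariance rule as the measures $\mu_x(\xi)$. So $\mu_x$ is defined on the amenable $\Gamma$-space $B=\Gamma\sqcup S$, and
$$\int_X\beta\big(\mu_x(\cdot),\mu_x(\cdot),\mu_x(\cdot)\big)\,dx$$
is a $\Gamma$-invariant cocycle on $B^3$. It restricts to (1) on $\Gamma^3$, and to $m\int_Xb_x\,dx$ on $S^3$. By (B), the latter also represents $\sigma^*\kappa$. Again by (B), maximality therefore says that
$$\int_{G/\Gamma}\int_X g\,b_x\,dx\,dg=c .$$

Let $\mathbb P_0$ be the law of $b_x$, a $\Gamma$-invariant probability measure on $\mathcal K$. Then $\int_{G/\Gamma}g_*\mathbb P_0\,dg$ is $G$-invariant and has barycentre $c$. By Theorem 2 it is $\delta_c$. Since $G$ fixes $c$, we get $\mathbb P_0=\delta_c$.

### Step 2. The measures $\mu_x(\xi)$ are Dirac masses

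Let $|\lambda|\le1$, and write $1-\lambda=re^{i\theta}$ with $|\theta|<\pi/2$. Then
$$\mathrm{Re}(1-\lambda)\le r\le2\cos\theta\le\pi-2|\theta|.$$
Sum this over the eigenvalues of $W^*Z$. In the Hilbert–Schmidt norm we obtain, for $Z,W\in\Sigma$,
$$\|Z-W\|^2=2\,\mathrm{Re}\operatorname{tr}(I-W^*Z)\le2m\pi-4|a(Z,W)|. \tag{10}$$

Fix $x$ with $b_x=c$. The bounded antisymmetric function
$$D(\xi,\eta)=a(\mu_x(\xi),\mu_x(\eta))-m\,a_0(\xi,\eta)$$
satisfies $D(\xi,\eta)+D(\eta,\zeta)+D(\zeta,\xi)=0$ almost everywhere. Integrating over $\zeta$ gives $D(\xi,\eta)=\psi(\xi)-\psi(\eta)$, where $\psi(\xi)=\int D(\xi,\zeta)\,d\zeta$.

The variance $\mathrm{Var}\,\mu=\min_{W\in M_{n\times m}}\int\|Z-W\|^2\,d\mu(Z)$ vanishes only for Dirac masses. Integrating (10) against $\mu_x(\xi)\otimes\mu_x(\eta)$ gives, for almost all $(\xi,\eta)$,
$$\mathrm{Var}\,\mu_x(\xi)\le4m\Big(\frac\pi2-|a_0(\xi,\eta)|\Big)+4|\psi(\xi)-\psi(\eta)|. \tag{11}$$

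Average (11) over the set of $\eta\in S$ with $|\eta-\xi|<\varepsilon$, and let $\varepsilon\to0$. The average of the second term tends to zero for almost every $\xi$, by Lebesgue's differentiation theorem.

For the first term, note that
$$1-\eta^*\xi=\tfrac12|\xi-\eta|^2-i\,\mathrm{Im}(\eta^*\xi).$$
The function $\eta\mapsto\mathrm{Im}(\eta^*\xi)$ on $S$ has nonzero differential at $\xi$. So the imaginary part has modulus at least $\varepsilon^{3/2}$ outside a fraction $O(\varepsilon^{1/2})$ of the ball, while the real part is at most $\varepsilon^2$. Hence the average of $|a_0|$ tends to $\pi/2$.

Thus $\mathrm{Var}\,\mu_x(\xi)=0$ almost everywhere. So $\mu_x(\xi)=\delta_{\phi_x(\xi)}$ for a measurable map $\phi:S\times X\to\Sigma$, and almost everywhere
$$\phi_{\gamma x}(\gamma\xi)=\sigma(\gamma,x)\phi_x(\xi),\qquad \beta\big(\phi_x(\xi_0),\phi_x(\xi_1),\phi_x(\xi_2)\big)=m\,c(\xi_0,\xi_1,\xi_2). \tag{12}$$

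### Step 3. An equivariant family of subspaces

For $Z\in\Sigma$, let $\widehat Z\in\bigwedge^m\mathbb C^{m+n}$ be the wedge of the columns of $\binom IZ$. For $\xi\in S$ put
$$y(\xi,Z)=(1,\bar\xi)^{\otimes m}\otimes\widehat Z\ \in\ \mathcal V:=(\mathbb C^{1+p})^{\otimes m}\otimes{\textstyle\bigwedge^m}\mathbb C^{m+n}.$$
The forms $\mathrm{diag}(1,-I_p)$ and $\mathrm{diag}(I_m,-I_n)$ induce a Hermitian form on $\mathcal V$, and
$$\langle y(\xi,Z),y(\eta,W)\rangle=\overline{(1-\eta^*\xi)}^{\,m}\det(I-W^*Z).$$
The group $\mathrm U(1,p)\times H$ preserves this form, with the first factor acting through complex conjugate matrices.

Its action by conjugation on $\mathrm{End}(\mathcal V)$, viewed as a real vector space, defines an algebraic representation of $G\times H$. This representation is trivial on the centre of $H$. For $y=y(\xi,Z)$, let
$$P(\xi,Z)=\langle\,\cdot\,,y\rangle\,y\in\mathrm{End}(\mathcal V).$$
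Then $(g,h)P(\xi,Z)$ is a positive multiple of $P(g\xi,hZ)$. For $P_j=P(\xi_j,Z_j)$ we have
$$\operatorname{tr}(P_2P_1P_0)=\langle y_0,y_1\rangle\langle y_1,y_2\rangle\langle y_2,y_0\rangle=r\,e^{\frac{i\pi}2\left(\beta(Z_0,Z_1,Z_2)-mc(\xi_0,\xi_1,\xi_2)\right)} \tag{13}$$
with $r\ge0$. Moreover $r>0$ if the $\xi_j$ are distinct and $\det(I-Z_j^*Z_k)\neq0$ for $j\ne k$.

Let $E_x$ be the smallest real subspace of $\mathrm{End}(\mathcal V)$ that contains $P(\xi,\phi_x(\xi))$ for almost every $\xi$. It depends measurably on $x$, since it is the range of the second moment matrix of $\xi\mapsto P(\xi,\phi_x(\xi))$. By (12),
$$E_{\gamma x}=(\gamma,\sigma(\gamma,x))\,E_x .$$

*For almost every $x$, the subspace $E_x$ is not $H$-invariant.* To see this, consider the real trilinear form $\mathrm{Im}\operatorname{tr}(P_2P_1P_0)$. By (12) and (13), it vanishes when $P_j=P(\xi_j,\phi_x(\xi_j))$, for almost every $(\xi_0,\xi_1,\xi_2)$. By Fubini's theorem, applied one variable at a time, it vanishes on $E_x^3$.

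Suppose that $E_x$ were $H$-invariant. Since $H$ is transitive on $\Sigma$, it would contain $P(\xi,Z)$ for almost all $\xi$ and all $Z$. By continuity it would then contain every $P(\xi,Z)$. Take $Z_0,Z_1,Z_2$ to be distinct unimodular multiples of one matrix in $\Sigma$. Then (13) would give
$$\beta(Z_0,Z_1,Z_2)-mc(\xi_0,\xi_1,\xi_2)\in2\mathbb Z$$
on all of $S^{(3)}$. This is impossible, because $c$ takes every value in $[-1,1]$.

### Step 4. The stabilizer is the graph of an isomorphism

Apply (C) to the Grassmannian of $\mathrm{End}(\mathcal V)$. We get a subspace $E$ and a measurable map $(g,h):X\to G\times H$ with $E_x=(g(x),h(x))E$. Let $R<G\times H$ be the stabilizer of $E$. It is a real algebraic subgroup, and
$$\big(g(\gamma x)^{-1}\gamma\,g(x),\ h(\gamma x)^{-1}\sigma(\gamma,x)h(x)\big)\in R. \tag{14}$$
The group $R$ contains the centre of $H$. By Step 3, it does not contain the normal subgroup $1\times H$.

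*Both projections of $R$ are onto.* The image of a real algebraic group under an algebraic homomorphism is closed and has finite index in the real points of its Zariski closure. Since $G$ and $H$ are connected, it suffices to show that both images are Zariski dense. For $H$, this follows from (14) and the Zariski density of $\sigma$. For $G$, let $G_0$ be the image. By (14), the map $x\mapsto g(x)G_0$ is $\Gamma$-equivariant. It pushes $dx$ to a $\Gamma$-invariant probability measure on $G/G_0$, and (D) applies.

Let $\bar R$ be the image of $R$ in $G\times\mathrm{PU}(m,n)$. Its intersection with the simple group $\mathrm{PU}(m,n)$ is proper. This intersection is also normal, because the second projection is onto. Hence it is trivial.

So the closed subgroup $\bar R$ is the graph of a continuous surjective homomorphism $\rho:G\to\mathrm{PU}(m,n)$. Since $G$ is simple, $\rho$ is an isomorphism. Comparing real ranks and dimensions gives $(m,n)=(1,p)$.

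Finally, choose a measurable $F:X\to H$ with $[F(x)]=[h(x)]\,\rho(g(x))^{-1}$. Then (14) gives
$$[F(\gamma x)^{-1}\sigma(\gamma,x)F(x)]=\rho(g(\gamma x))\,\rho\big(g(\gamma x)^{-1}\gamma g(x)\big)\,\rho(g(x))^{-1}=\rho(\gamma).$$
This proves Theorem 1. ∎

## 5. The centre cannot be removed

Let $\widetilde\Gamma<\mathrm{SU}(1,p)$ be a torsion-free lattice. It projects isomorphically onto a torsion-free lattice $\Gamma<G$. Let $\gamma\mapsto\tilde\gamma$ be the inverse isomorphism, and put $\sigma(\gamma,x)=\tilde\gamma$ over any ergodic $X$.

This cocycle is maximal, since it pulls $\kappa$ back to the restriction of $[c]$. It is Zariski dense by (D), as in Step 4 of §4.

However, every continuous homomorphism $\mathrm{PU}(1,p)\to\mathrm{SU}(1,p)$ is trivial. A nontrivial one would be injective by simplicity and surjective by dimension, whereas the two groups have different centres. So $\sigma$ is not cohomologous to the restriction of a representation $\mathrm{PU}(1,p)\to\mathrm{SU}(1,p)$.

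The discrepancy enters [SS1] where the kernel of the action of $\mathrm{SU}(m,n)$ on $\Sigma$ is taken to be trivial; that kernel is the centre. Multiplying $\sigma$ by any cocycle with values in the centre also preserves both hypotheses of Theorem 1. So those hypotheses can determine $\sigma$ only modulo the centre.
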